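\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf\Large Optimal entropy decay rates for non-local in time Fokker-Planck equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how fast solutions of non-local in time Fokker-Planck equations with a uniformly convex potential approach equilibrium, answering a question of Kemppainen and Zacher. Finiteness of any admissible entropy already gives the best possible rate in $L^1$. The entropies themselves decay at different rates. For regularly varying kernels, including the time-fractional and ultraslow ones, we find the optimal rate of every admissible entropy up to an absolute constant. In the time-fractional case of order $\alpha$, the rate for the power type entropy with exponent $\beta\in(1,2)$ is $(t^\alpha\log t)^{-\beta}$, and we compute the sharp asymptotic constant. For arbitrary kernels of type $\mathcal{PC}$ we identify the optimal rate up to logarithmic factors. We also obtain optimal rates for the backward difference scheme.
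\end{abstract}

\section{Introduction and main results}

This paper concerns the speed of convergence to equilibrium for the problem
\begin{equation}\label{FP}
\partial_t\big(k\ast[u-u_0]\big)-\nabla\cdot(\nabla u+u\nabla V)=0,\quad t>0,\ x\in\R^d,\qquad u|_{t=0}=u_0.
\end{equation}
Here $u_0$ is a probability density and $\ast$ is convolution in time on $\R_+$. The kernel $k\in L^1_{loc}(\R_+)$ is of type $\mathcal{PC}$: it is nonnegative and nonincreasing, and $k\ast l=1$ for some $l\in L^1_{loc}(\R_+)$. We take $k$ right-continuous. Such equations model subdiffusion in a force field. The main example is the {\em time-fractional} kernel $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $\alpha\in(0,1)$.

We assume that $V\in C^2(\R^d)$ satisfies the Bakry-\'Emery condition
\begin{equation}\label{BE}
\nabla^2V\ge\lambda I\quad\text{on }\R^d
\end{equation}
with $\lambda>0$. The steady state is $u_\infty=e^{-V}/\int e^{-V}\dif x$, and the distance to it is measured by a relative entropy
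\[
H(u)=\int_{\R^d}\phi\Big(\frac{u}{u_\infty}\Big)u_\infty\dif x .
\]
Following \cite{AMTU}, the generating function $\phi\in C([0,\infty))\cap C^4((0,\infty))$ is called {\em admissible} if $\phi(1)=0$, $\phi''>0$ and $2(\phi''')^2\le\phi''\phi^{(4)}$. The standard examples are $\phi(x)=x\log x-x+1$, which gives the {\em Boltzmann entropy}, and the {\em power type} functions
\[
\phi_\beta(x)=x^\beta-1-\beta(x-1),\quad 1<\beta\le2 .
\]
The role of $e^{-\mu t}$ in the classical theory is played by the {\em relaxation function} $s_\mu$, the solution of $s_\mu+\mu\, l\ast s_\mu=1$. In the time-fractional case $s_\mu(t)$ decays like $t^{-\alpha}$; see \cite{VZ} for this and other examples.

Using the entropy method, Kemppainen and Zacher \cite[Theorem 1.1]{KZ} proved for sufficiently smooth solutions that
\begin{equation}\label{KZ}
H(u(t))\le s_{2\lambda}(t)H(u_0)\ \text{ for all admissible }\phi,\qquad
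H(u(t))\le s_{2\lambda/\beta}(t)^\beta H(u_0)\ \text{ for }\phi=\phi_\beta .
\end{equation}
They deduced the $L^1$ rates $s_{2\lambda}^{1/2}$ and $s_{2\lambda/\beta}^{\beta/2}$. They showed that the entropy estimate is optimal for $\phi=\phi_2$ and left optimality open for all other entropies. We know of no later improvement of these estimates. Spectral expansions for particular one-dimensional models can be found in \cite{LMS,ALP}. The recent papers \cite{Ig,Ka} give sharp large-time results for other time-fractional equations, without a confining potential.

We need some notation. For admissible $\phi$ and $0\le\eps\le1$ put
\[
\Phi(r)=\phi(1+|r|)-\phi'(1)|r|,\qquad \Psi(z)=z\int_0^z\frac{\Phi(r)}{r^2}\dif r,
\]
\begin{equation}\label{Theta}
\Theta_\phi(\eps)=\sup_{x>0}\frac{1}{\Phi(x)}\,\Psi\Big(\frac{\eps x}{\log(e+x)}\Big).
\end{equation}
One always has $\eps^2\le\Theta_\phi(\eps)\le C\eps$. Let $\pi_t$ be the probability measure on $[0,\infty)$ with
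\begin{equation}\label{pi}
\int e^{-\mu\sigma}\,\pi_t(\mathrm d\sigma)=s_\mu(t),\quad\mu\ge0,
\end{equation}
see Section \ref{SecK}. For $1<\beta<2$ set
\[
A_\beta=\frac{\beta^2}{2(\beta-1)},\qquad \sigma_\beta=\frac1{2\lambda}\log\frac{3-\beta}{\beta-1}.
\]
Define $q(\sigma)\in[\beta,2]$ by
\begin{equation}\label{q}
(q-1)(q+1-\beta)=(\beta-1)e^{2\lambda\sigma}\ \text{ for }0\le\sigma\le\sigma_\beta,\qquad q=2\ \text{ for }\sigma\ge\sigma_\beta,
\end{equation}
and let $\rho_\beta(t)$ be the unique $\rho\in(0,1]$ such that
\begin{equation}\label{rho}
\int\rho^{-1/q(\sigma)}\,e^{-\lambda(\sigma-\sigma_\beta)_+}\,\pi_t(\mathrm d\sigma)=1 .
\end{equation}
Solutions are mild solutions, and no smoothness is assumed. Our first result contains the decay estimates.

\begin{theorem}\label{main}
Let $k$ be of type $\mathcal{PC}$, let $V\in C^2(\R^d)$ satisfy \eqref{BE}, and let $u$ solve \eqref{FP} with a probability density $u_0$.

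{\bf Part A (general entropy)} Let $\phi$ be admissible and $H(u_0)<\infty$. Then, with an absolute constant $C$,
\begin{equation}\label{A1}
H(u(t))\le C\,\Theta_\phi\big(s_\lambda(t)\big)H(u_0),\quad t>0.
\end{equation}
Moreover, with $C_\phi=\sqrt{2/\phi''(1)}$,
\begin{equation}\label{A2}
\|u(t)-u_\infty\|_{L^1(\R^d)}\le C_\phi\, s_\lambda(t)\sqrt{H(u_0)},\quad t>0.
\end{equation}

{\bf Part B (power type entropy)} Let $\phi=\phi_\beta$ with $1<\beta<2$ and $H(u_0)<\infty$. Then
\begin{equation}\label{B1}
H(u(t))\le\rho_\beta(t)H(u_0),\quad t>0,
\end{equation}
and, uniformly in the kernel,
\begin{equation}\label{B2}
\rho_\beta(t)\le(1+o(1))\Big(\frac{A_\beta\, s_\lambda(t)}{|\log s_\lambda(t)|}\Big)^\beta\quad\text{as }s_\lambda(t)\to0 .
\end{equation}
\end{theorem}

The $L^1$ rate $s_\lambda(t)$ was obtained in \cite{KZ} only for data in $L^2(u_\infty^{-1})$. By \eqref{A2} it holds for all data of finite entropy. So the apparent dependence of the $L^1$ rate on the entropy comes from the method.

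To discuss optimality, fix $k$ and $\lambda$. Let $\eta_\phi(t)$ be the smallest number such that $H(u(t))\le\eta_\phi(t)H(u_0)$ for all $d$, all $V$ satisfying \eqref{BE}, and all $u_0$. We write $\eta_\beta$ if $\phi=\phi_\beta$. By the {\em harmonic case} we mean $d=1$, $V(x)=\lambda x^2/2$. Put
\[
\kappa(t)=\frac{k(t)}{\lambda+k(t)},
\]
and recall from \cite{VZ} that $\kappa(t)\le s_\lambda(t)$.

\begin{theorem}\label{opt}
Let $k$ be of type $\mathcal{PC}$, let $\phi$ be admissible and let $t>0$. Below, $c$ and $C$ are positive absolute constants, and $c_\beta>0$ depends only on $\beta$.

{\bf Part A (general entropy)} We have
\begin{equation}\label{LA}
\eta_\phi(t)\ge\max\big\{s_\lambda(t)^2,\ c\,\Theta_\phi(\kappa(t))\big\}.
\end{equation}
For the Boltzmann entropy, $\eta_\phi(t)=s_{2\lambda}(t)$. Estimate \eqref{A2} fails if its right-hand side is multiplied by a number less than $\sqrt{2/\pi}$. If $0<\omega(t)=o(\Theta_\phi(\kappa(t)))$ as $t\to\infty$, then in the harmonic case there is a single solution with $H(u_0)<\infty$ and $\limsup_{t\to\infty}H(u(t))/\omega(t)=\infty$.

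{\bf Part B (power type entropy)} For $1<\beta<2$,
\begin{equation}\label{LB1}
\eta_\beta(t)\ge\frac{c_\beta\,\rho_\beta(t)}{\log^3(e/\rho_\beta(t))},
\end{equation}
and
\begin{equation}\label{LB2}
\eta_\beta(t)\ge(1-o(1))\Big(\frac{A_\beta\,\kappa(t)}{|\log\kappa(t)|}\Big)^\beta\quad\text{as }\kappa(t)\to0+ .
\end{equation}

{\bf Part C (worst potential and data)} The number $\eta_\phi(t)$ equals the best constant in the harmonic case. Let $\chi_\phi(t)$ be the supremum of $H(u(t))/H(u_0)$ in that case over the two-parameter family of data for which $u_0/u_\infty$ is nondecreasing and takes two values. Then
\begin{equation}\label{LC}
\chi_\phi(t)\le\eta_\phi(t)\le C\chi_\phi(t)\log\big(e/\chi_\phi(t)\big).
\end{equation}
\end{theorem}

Whenever $\kappa(t)$ and $s_\lambda(t)$ are comparable, \eqref{A1} and \eqref{LA} match for every admissible entropy. This covers the usual kernels of subdiffusion.

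\begin{corollary}[fractional and ultraslow dynamics]\label{cor}
Let $k$ be of type $\mathcal{PC}$ and regularly varying at infinity with index $-\alpha$, $0\le\alpha<1$, and suppose that $k(t)\to0$.

{\bf Part A (general entropy)} For all large $t$ and all admissible $\phi$,
\[
c\,\Theta_\phi\big(k(t)/\lambda\big)\le\eta_\phi(t)\le C\,\Theta_\phi\big(k(t)/\lambda\big)
\]
with absolute constants $c,C>0$. The optimal $L^1$ rate is $k(t)$.

{\bf Part B (power type entropy)} For $1<\beta<2$ we have $\eta_\beta(t)\sim\big(A_\beta k(t)/(\lambda|\log k(t)|)\big)^\beta$ as $t\to\infty$. In the time-fractional case this reads
\[
\lim_{t\to\infty}\,(t^\alpha\log t)^\beta\,\eta_\beta(t)=\Big(\frac{\beta^2}{2(\beta-1)\,\lambda\,\alpha\,\Gamma(1-\alpha)}\Big)^\beta .
\]
\end{corollary}

Thus the first estimate in \eqref{KZ} is exactly optimal for the Boltzmann entropy. In the time-fractional case the second misses the optimal rate by the factor $(\log t)^\beta$ for each $\beta\in(1,2)$. For kernels with $\kappa(t)\ll s_\lambda(t)$, estimate \eqref{A1} need not be sharp. There \eqref{B1}, \eqref{LB1} and \eqref{LC} determine the rate up to logarithmic factors, which we do not remove.

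The proofs start from the subordination formula \cite{Pr,To}, which writes $u(t)$ as an average of classical solutions. Estimate \eqref{A2} follows at once; the same averaging is used for Bochner subordination in \cite{DSS}. The entropy estimates combine subordination with hypercontractivity. The logarithm in \eqref{Theta} is related to the logarithmic gain of integrability under the Ornstein-Uhlenbeck resolvent \cite{BM,CMP}. Part C of Theorem \ref{opt} uses Ledoux's extension \cite{Le} of Borell's noise stability theorem.

Section 2 collects the tools, and Section 3 proves Theorem \ref{main}. Section 4 derives Corollary \ref{cor} from the two theorems and gives examples. Theorem \ref{opt} is proved in Section 5, and Section 6 treats discrete time.

\section{Preliminaries}

Replacing $x$ by $\sqrt\lambda\,x$ and $k$ by $k/\lambda$ reduces both theorems to $\lambda=1$. {\em We assume $\lambda=1$ in Sections 2, 3 and 5.} We fix $t>0$ and write
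\[
\eps=s_1(t)\in(0,1),\qquad\kappa=\kappa(t),\qquad F(\sigma)=\pi_t([0,\sigma]).
\]
Constants implicit in $\lesssim$ and $\asymp$ are absolute, except that they may depend on $\beta$ in statements about $\phi_\beta$.

\subsection{The classical semigroup}

Let $\mathrm d\nu=u_\infty\,\mathrm dx$, and let $\|\cdot\|_p$ be the norm of $L^p(\nu)$. From now on a {\em density} is a function $f\ge0$ with $\int f\dif\nu=1$. We put $\cH(f)=\int\phi(f)\dif\nu$, and write $\cH_\beta$ if $\phi=\phi_\beta$. Let $P_\sigma$ be the symmetric Markov semigroup generated by $\cL=\Delta-\nabla V\cdot\nabla$. We use the following standard facts, see \cite{AMTU} and \cite[Chapters 4, 5]{BGL}. For densities $f$ and admissible $\phi$,
\begin{equation}\label{class}
\cH(P_\sigma f)\le e^{-2\sigma}\cH(f),\qquad \|f-1\|_1\le C_\phi\sqrt{\cH(f)} .
\end{equation}
If $g$ has mean zero, then $\|P_\sigma g\|_2\le e^{-\sigma}\|g\|_2$. Finally, $P_\sigma$ is hypercontractive:
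\begin{equation}\label{hyp}
\|P_\sigma g\|_p\le\|g\|_r,\qquad r=1+(p-1)e^{-2\sigma},\quad 1<p<\infty .
\end{equation}

\subsection{Kernels of type $\mathcal{PC}$ and subordination}\label{SecK}

Let $(D_\sigma)_{\sigma\ge0}$ be the driftless subordinator whose jumps of size greater than $x$ occur at rate $k(x)$. It jumps to $+\infty$ at rate $k(\infty)$, and its Laplace exponent is $z\hat k(z)$. Let $\pi_t$ be the law of $E_t=\inf\{\sigma:D_\sigma>t\}$. Then \eqref{pi} holds, since both sides are right-continuous in $t$ and have Laplace transform $\hat k(z)/(\mu+z\hat k(z))$.

Put $f=u_0/u_\infty$ and $v=u/u_\infty$. The mild form of \eqref{FP} is $v=f+\cL(l\ast v)$ with $v\in C(\R_+;L^1(\nu))$. By the subordination principle (\cite[Chapter 4]{Pr}, see also \cite{To}), its unique solution is
\begin{equation}\label{sub}
v(t)=S(t)f:=\int P_\sigma f\ \pi_t(\mathrm d\sigma).
\end{equation}
We abbreviate $S=S(t)$. Jensen's inequality and \eqref{class} give $\cH(Sf)\le s_2(t)\cH(f)$, which is the first estimate in \eqref{KZ}.

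\begin{lemma}\label{kernel}
For $\mu\ge1$ and $0\le\sigma\le1$,
\[
s_\mu(t)\le\frac{\eps}{\mu(1-\eps)},\qquad \kappa\,\sigma\le F(\sigma)\le\frac{e\,\eps}{1-\eps}\,\sigma .
\]
\end{lemma}
{\em Proof.} The function $G(\sigma)=\mathbb P(D_\sigma\le t)$ equals $1-F(\sigma)$ a.e. It satisfies $G(\sigma+\sigma')\le G(\sigma)G(\sigma')$, because $D$ has stationary, independent, nonnegative increments. Let $a_\mu=\int_0^\infty e^{-\mu\sigma}G(\sigma)\dif\sigma=(1-s_\mu(t))/\mu$. Then
\[
a_1-a_\mu=(\mu-1)\int_0^\infty\!\!\int_0^\infty e^{-\sigma-\mu\sigma'}G(\sigma+\sigma')\dif\sigma\dif\sigma'\le(\mu-1)a_1a_\mu .
\]
Hence $\mu s_\mu/(1-s_\mu)=a_\mu^{-1}-\mu\le a_1^{-1}-1=\eps/(1-\eps)$. This gives the first estimate. It also gives the upper bound for $F$, as $F(\sigma)\le e\,s_{1/\sigma}(t)$.

A jump greater than $t$ before time $\sigma$ forces $E_t\le\sigma$. Therefore
\[
F(\sigma)\ge1-e^{-k(t)\sigma}\ge\frac{k(t)\sigma}{1+k(t)\sigma}\ge\kappa\sigma .\tag*{$\square$}
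\]

\subsection{Admissible entropies}

When dealing with a general $\phi$ we normalize $\phi'(1)=0$ and $\phi''(1)=1$. This does not affect any of the statements. Admissibility means that $1/\phi''$ is positive and concave on $(0,\infty)$. So $\phi''(x)$ is nonincreasing and $x\phi''(x)$ is nondecreasing. In particular $\phi''(x)$ lies between $1$ and $1/x$.

It follows that $\Phi$ is even and convex, and that on $(0,\infty)$ the function $\Phi''$ is nonincreasing with $(1+r)^{-1}\le\Phi''(r)\le1$. Integrating, we get for $r>0$
\begin{equation}\label{Phi1}
\frac{r^2}{2(1+r)}\le\frac{r^2\Phi''(r)}2\le\Phi(r)\le\frac{r^2}2,\qquad r\Phi'(r)\le2\Phi(r).
\end{equation}
Thus $\Phi(r)/r^2$ is nonincreasing, while $\Lambda(r):=\Phi(r)/r$ is strictly increasing and satisfies $\Lambda(r)\ge\log(1+r)-1$. Consequently
\begin{equation}\label{Phi2}
\Phi(ar)\le a^2\Phi(r),\quad\Psi(ar)\le a^2\Psi(r)\quad(a\ge1),\qquad \Phi\Big(\sum_{j=1}^nr_j\Big)\le n\sum_{j=1}^n\Phi(r_j).
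\end{equation}
Also $\Phi(z)\le\Psi(z)\le z^2/2$, and $\Psi(z)/z\le\frac12+\Lambda(z)\log z$ for $z\ge1$. Hence
\begin{equation}\label{Psi}
\Psi(z)\lesssim\Phi(z)\log(e+z).
\end{equation}
By convexity of $\Phi$ this gives $\Theta_\phi(\eps)\lesssim\eps$. Letting $x\to0$ in \eqref{Theta} gives $\Theta_\phi(\eps)\ge\eps^2$. Finally, $(x-1)^2/2\le\phi(x)\le(x-1)^2$ on $[0,1]$, so that
\begin{equation}\label{equiv}
\Phi(x-1)\le\phi(x)\le4\Phi(x-1),\quad x\ge0 .
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Part A - general entropies}

By \eqref{sub}, \eqref{class} and \eqref{pi},
\[
\|Sf-1\|_1\le\int\|P_\sigma f-1\|_1\,\pi_t(\mathrm d\sigma)\le C_\phi\sqrt{\cH(f)}\int e^{-\sigma}\pi_t(\mathrm d\sigma)=C_\phi\,\eps\sqrt{\cH(f)} .
\]
This is \eqref{A2}. For \eqref{A1}, the main task is to control the contribution of small $\sigma$. We do this by an extrapolation argument in the style of Yano \cite{Ya}.

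\begin{lemma}\label{short}
Let $\delta>0$, let $\varpi$ be a measure on $[0,1]$ with $\varpi([0,\sigma])\le\delta\sigma$ for all $\sigma$, and put $T=\int P_\sigma\,\varpi(\mathrm d\sigma)$. If $\|g\|_1\le2$, then
\[
\int\Phi(Tg)\dif\nu\lesssim\int\Psi(z)\dif\nu,\qquad\text{where }z=\frac{\delta|g|}{\log(e+|g|)} .
\]
\end{lemma}
{\em Proof.} Since $|Tg|\le T|g|$, we may assume $g\ge0$. Let $1<p\le3$, and let $h$ vanish outside a set of measure $e^{-N}$. For $\sigma\le1$ the exponent in \eqref{hyp} satisfies $1/r-1/p\ge(p-1)\sigma/18$. So \eqref{hyp} and H\"older's inequality give $\|P_\sigma h\|_p\le e^{-N(p-1)\sigma/18}\|h\|_p$. As $\int e^{-\mu\sigma}\varpi(\mathrm d\sigma)\le\delta\min\{1,1/\mu\}$, we obtain
\begin{equation}\label{small}
\|Th\|_p\lesssim\frac{\delta}{(p-1)(1+N)}\,\|h\|_p .
\end{equation}

Fix $a>0$. For $j\in\mathbb Z$ let $B_j=\{2^{j-1}a<z\le2^ja\}$ and $y_j=T(g\one_{B_j})$. The derivative of $\log\big(x/\log(e+x)\big)$ with respect to $\log x$ is at least $1/2$. Hence $g$ varies by a factor of at most $4$ on $B_j$. Chebyshev's inequality then gives $\log(e+g)\lesssim1+\log(1/\nu(B_j))$ on $B_j$, and \eqref{small} yields
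\[
\|y_j\|_p\le\frac{C}{p-1}\,\|z\one_{B_j}\|_p .
\]
Let $a_j=c\,2^{-|j|/4}a$, with $c$ chosen so that $\sum_ja_j=a$. From $(y-a_j)_+\le y^pa_j^{1-p}$ we get
\[
\int(y_j-a_j)_+\dif\nu\le\Big(\frac C{p-1}\Big)^p\Big(\frac{2^{j+|j|/4}}{c}\Big)^{p-1}\int_{B_j}z\dif\nu .
\]
For $j\le0$ take $p=3$, which makes the prefactor $\lesssim2^{3j/2}$. For $j\ge1$ take $p=1+1/j$, which makes it $\lesssim j$. Since $(Tg-a)_+\le\sum_j(y_j-a_j)_+$, it follows that
\[
\int(Tg-a)_+\dif\nu\lesssim\int z\,K(z/a)\dif\nu,\qquad K(x)=\begin{cases}x^{3/2},&x\le1,\\ 1+\log x,&x>1.\end{cases}
\]
We multiply by $\Phi''(a)$ and integrate over $a>0$. The left-hand side becomes $\int\Phi(Tg)\dif\nu$. On the right-hand side we use the monotonicity of $\Phi''$ and \eqref{Phi1}:
\[
\int_0^\infty K(z/a)\Phi''(a)\dif a\le\Phi'(z)+\int_0^z\frac{\Phi'(a)}a\dif a+2z\Phi''(z)\le\frac{8\Psi(z)}z .\tag*{$\square$}
\]

We now prove \eqref{A1}. If $\eps\ge1/2$, it follows from $\cH(Sf)\le\cH(f)$ and $\Theta_\phi(\eps)\ge\eps^2$. Let $\eps<1/2$ and $g=f-1$. Write $S=S_0+S_1$, where $S_0$ is the part of the integral \eqref{sub} over $[0,1]$. By Lemma \ref{kernel}, we may apply Lemma \ref{short} to $T=S_0$ with $\delta=2e\eps$. We may also apply it to $T=\eps P_1$ with $\delta=\eps$. In view of \eqref{Phi2}, \eqref{Theta} and \eqref{equiv}, this gives
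\begin{equation}\label{two}
\int\Phi(S_0g)\dif\nu+\int\Phi(\eps P_1g)\dif\nu\lesssim\Theta_\phi(\eps)\cH(f).
\end{equation}

The function $1+\eps g$ is a density. So for $\sigma\ge1$, \eqref{Phi2}, \eqref{equiv} and \eqref{class} imply
\[
\int\Phi(\eps e^\sigma P_\sigma g)\dif\nu\le e^{2\sigma}\cH\big(P_\sigma(1+\eps g)\big)\le e^2\cH\big(P_1(1+\eps g)\big)\le4e^2\int\Phi(\eps P_1g)\dif\nu .
\]
Now $S_1g$ is the integral of $\eps e^\sigma P_\sigma g$ over $(1,\infty)$ against the measure $\eps^{-1}e^{-\sigma}\pi_t(\mathrm d\sigma)$, whose mass is at most one. Jensen's inequality yields $\int\Phi(S_1g)\dif\nu\lesssim\int\Phi(\eps P_1g)\dif\nu$. Since $\cH(Sf)\le8\int\big(\Phi(S_0g)+\Phi(S_1g)\big)\dif\nu$, estimate \eqref{A1} follows from \eqref{two}.

\subsection{Part B - power type entropy}\label{SecB}

Here the idea is to let the exponent of the entropy grow with $\sigma$. The use of hypercontractivity for power type entropies goes back to Beckner \cite{Be}.

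\begin{lemma}\label{power}
Let $1<\beta<2$, $0\le\sigma\le\sigma_\beta$ and $q=q(\sigma)$. For every density $f$ and $0<w\le1$,
\[
\cH_q(P_\sigma f)\le\cH_\beta(f),\qquad \cH_\beta\big(1+w(P_\sigma f-1)\big)\le w^q\,\cH_\beta(f).
\]
\end{lemma}
{\em Proof.} By \eqref{q}, the exponent $r=1+(q-1)e^{-2\sigma}$ equals $q/(q+1-\beta)$. Hence \eqref{hyp} and H\"older's inequality give
\[
\|P_\sigma f\|_q^q\le\|f\|_r^q\le\|f\|_\beta^\beta\,\|f\|_1^{q-\beta}=\|f\|_\beta^\beta .
\]
Subtracting $1$ gives the first claim.

For fixed $x$, the function $p\mapsto\phi_p(x)$ is convex and nonnegative on $[1,2]$ and vanishes at $p=1$. So $\phi_\beta\le\phi_q$. For $y\ge-1$ and $\theta\in[0,1]$ we have $1+\theta wy\ge w(1+\theta y)$. Since $q\le2$, it follows that
\[
\phi_q(1+wy)=q(q-1)w^2y^2\int_0^1(1-\theta)(1+\theta wy)^{q-2}\dif\theta\le w^q\phi_q(1+y).
\]
Thus the second claim follows from the first. \hfill$\square$

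\medskip
Extend $\phi_\beta$ to $x<0$ by its tangent $\beta-1-\beta x$. The extension is convex and satisfies $0\le\phi_\beta(x)\le(x-1)^2$ on $\R$. Let $\rho=\rho_\beta(t)$ and $w(\sigma)=\rho^{1/q(\sigma)}e^{(\sigma-\sigma_\beta)_+}$. We claim that
\begin{equation}\label{each}
\int\phi_\beta\big(1+w(\sigma)(P_\sigma f-1)\big)\dif\nu\le\rho\,\cH_\beta(f),\quad\sigma\ge0 .
\end{equation}
For $\sigma\le\sigma_\beta$ this is Lemma \ref{power}. For $\sigma>\sigma_\beta$ the left-hand side is at most
\[
w(\sigma)^2\cH_2(P_\sigma f)\le\rho\,\cH_2(P_{\sigma_\beta}f)\le\rho\,\cH_\beta(f).
\]
By \eqref{rho}, $w(\sigma)^{-1}\pi_t(\mathrm d\sigma)$ is a probability measure. The average of $1+w(\sigma)(P_\sigma f-1)$ with respect to it is $Sf$. Jensen's inequality and \eqref{each} now give \eqref{B1}.

To prove \eqref{B2}, let $\vartheta(\sigma)=1/\beta-1/q(\sigma)$. This function is nondecreasing, and \eqref{q} gives $\vartheta(0)=0$ and $\vartheta'(0)=2(\beta-1)/\beta^3=1/(\beta A_\beta)$. Fix $A>A'>A_\beta$, and choose $\delta>0$ such that $\beta\vartheta(\sigma)\ge\sigma/A'$ on $[0,\delta]$. Assume that $L:=\log(1/\eps)\ge A$, and put $\tilde\rho=(A\eps/L)^\beta\le\eps^\beta$. Then
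\[
\tilde\rho^{\,-1/q(\sigma)}\le\frac{L}{A\eps}\,e^{-\beta L\vartheta(\sigma)} .
\]
We split the integral in \eqref{rho} at $\delta$ and use Lemma \ref{kernel}. Its value at $\tilde\rho$ is at most
\[
\frac L{A\eps}\Big(s_{L/A'}(t)+e^{-\beta L\vartheta(\delta)}e^{\sigma_\beta}\eps\Big)\le\frac{A'}{A(1-\eps)}+\frac{e^{\sigma_\beta}}A\,L\,e^{-\beta L\vartheta(\delta)} .
\]
This is less than $1$ for small $\eps$. The integral is decreasing in $\rho$, so $\rho_\beta(t)\le\tilde\rho$. Since $A>A_\beta$ was arbitrary, Theorem \ref{main} is proved.

We note one more bound. In \eqref{rho}, either $[0,\sigma_\beta]$ or $(\sigma_\beta,\infty)$ contributes at least $1/2$. As $\rho^{-1/q}\le\rho^{-1/\beta}$, this shows that
\begin{equation}\label{crude}
\rho_\beta(t)\le\max\Big\{\big(2F(\sigma_\beta)\big)^\beta,\ \frac{4(3-\beta)}{\beta-1}\,\eps^2\Big\}.
\end{equation}

\section{Examples and proof of Corollary \ref{cor}}

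In this section $\lambda>0$ is arbitrary. Under the assumptions of Corollary \ref{cor}, $z\hat k(z)\to0$ as $z\to0+$. Hence $\hat s_\lambda(z)=\hat k(z)/(\lambda+z\hat k(z))\sim\hat k(z)/\lambda$. Both $k$ and $s_\lambda$ are monotone, so Karamata's Tauberian theorem \cite[Section XIII.5]{Fe} gives
\[
s_\lambda(t)\sim k(t)/\lambda\sim\kappa(t),\quad t\to\infty .
\]
The function $\Theta_\phi$ is nondecreasing, and $\Theta_\phi(2\eps)\le4\Theta_\phi(\eps)$ by \eqref{Phi2}. The corollary now follows from Theorems \ref{main} and \ref{opt}.

\begin{example} The time-fractional and multi-term cases. {\em
Here $k(t)\sim ct^{-\alpha}$, where $\alpha$ is the lowest order of differentiation. The optimal $L^1$ rate is $t^{-\alpha}$. The optimal entropy rates are $t^{-\alpha}$ for the Boltzmann entropy, $(t^\alpha\log t)^{-\beta}$ for $\phi_\beta$ with $1<\beta<2$, and $t^{-2\alpha}$ for $\phi_2$.

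We can also say which entropies have the fastest rate. Normalize $\phi''(1)=1$. As $z\downarrow0$, the quotient $\Psi(z)/z^2$ increases to $1/2$. Therefore
\[
\lim_{\eps\to0}\frac{\Theta_\phi(\eps)}{\eps^2}=\sup_{x>0}\frac{x^2}{2\Phi(x)\log^2(e+x)} .
\]
So $\eta_\phi(t)=O(t^{-2\alpha})$ if and only if $\liminf_{x\to\infty}x^{-2}\phi(x)\log^2x>0$.}
\end{example}

\begin{example} The distributed order case. {\em
For $k(t)=\int_0^1t^{a-1}\Gamma(a)^{-1}\dif a$ we have $k(t)\sim1/\log t$. The optimal $L^1$ rate is $1/\log t$, and for $1<\beta<2$
\[
\eta_\beta(t)\sim\Big(\frac{A_\beta}{\lambda\,\log t\,\log\log t}\Big)^\beta .
\]}
\end{example}

\begin{example} The tempered case. {\em
Let $k(t)=e^{-\theta t}t^{-\alpha}/\Gamma(1-\alpha)$ with $\theta>0$. Then $D_\sigma$ has exponential moments of every order less than $\theta$. Hence $F(\sigma_\beta)\le\mathbb P(D_{\sigma_\beta+1}>t)\le e^{-\theta t+o(t)}$. Combining \eqref{B1} and \eqref{crude} with \eqref{LA} and \eqref{LB2}, we find for $1<\beta<2$
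\[
\eta_\beta(t)=e^{o(t)}\max\big\{s_\lambda(t)^2,\ e^{-\beta\theta t}\big\}.
\]}
\end{example}

\section{Optimality of the decay rates}

We now prove Theorem \ref{opt}, again with $\lambda=1$. Unless stated otherwise we are in the harmonic case. Then $\nu$ is the standard Gaussian measure $\gamma$, and
\[
P_\sigma g(x)=\mathbb E\,g\big(e^{-\sigma}x+\sqrt{1-e^{-2\sigma}}\,Z\big)
\]
with a standard normal variable $Z$. Let $Q(b)=\gamma([b,\infty))$. Recall that $e^{b^2/2}Q(b)$ is decreasing and $\asymp(1+b)^{-1}$ for $b\ge0$. The data in the definition of $\chi_\phi$ correspond to the {\em step densities}
\[
f_{m,b}=1-m+mf_b,\qquad f_b=\one_{[b,\infty)}/Q(b),\qquad0<m\le1,\ b\in\R .
\]

For nondecreasing $g,h\in L^1(\gamma)$ with equal means, write $g\prec h$ if $\int_a^\infty g\dif\gamma\le\int_a^\infty h\dif\gamma$ for all $a$. By the Hardy-Littlewood-P\'olya theorem, this implies $\int\psi(g)\dif\gamma\le\int\psi(h)\dif\gamma$ for convex $\psi$.

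The operator $P_\sigma$ is symmetric and preserves monotonicity. The function $P_\sigma\one_{[a,\infty)}$ is a mixture of indicators of right half-lines, takes values in $[0,1]$ and has mean $Q(a)$. It follows that $P_\sigma$ and $S$ preserve $\prec$, and that $P_\sigma h\prec h$. Put $M=\int_0^1P_\sigma\dif\sigma$.

\begin{lemma}\label{order}
For every nondecreasing density $f$ and every $\sigma\ge0$,
\[
1+F(\sigma)(P_\sigma f-1)\prec Sf,\qquad 1+\kappa(Mf-1)\prec Sf .
\]
\end{lemma}
{\em Proof.} For each $a$, the function $\sigma'\mapsto\int_a^\infty(P_{\sigma'}f-1)\dif\gamma$ is nonnegative and nonincreasing. Its integral against $\pi_t$ is therefore at least its integral against any measure whose distribution function lies below $F$. A point mass of weight $F(\sigma)$ at $\sigma$ is such a measure. By Lemma \ref{kernel}, so is $\kappa$ times Lebesgue measure on $[0,1]$. \hfill$\square$

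\subsection{Part A - general entropies}\label{SecLA}

{\em Small perturbations.} Take $f=1+\delta h$, where $h$ is bounded with mean zero. Let first $\delta\to0$, and then let $h$ tend in $L^2(\gamma)$ to the function $x$, which satisfies $Sx=\eps x$. In the limit,
\[
\frac{\cH(Sf)}{\cH(f)}\to\eps^2,\qquad\frac{\|Sf-1\|_1}{C_\phi\sqrt{\cH(f)}}\to\eps\|x\|_1=\eps\sqrt{2/\pi}.
\]
This proves $\eta_\phi(t)\ge\eps^2$ and the claim about \eqref{A2}.

\medskip
{\em The Boltzmann entropy.} Let $f(x)=e^{Rx-R^2/2}$, so that $\cH(f)=R^2/2$. Then $Sf\dif\gamma$ is the law of $Re^{-E_t}+Z$, with $Z$ independent of $E_t$. This law has second moment $1+R^2s_2(t)$. Its differential entropy is therefore at most $\frac12\log(2\pi e(1+R^2))$. Hence
\[
\cH(Sf)\ge\tfrac12R^2s_2(t)-\tfrac12\log(1+R^2).
\]
Letting $R\to\infty$ gives $\eta_\phi(t)\ge s_2(t)$. The reverse inequality was noted after \eqref{sub}.

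\medskip
{\em The bound by $\Theta_\phi$.} We may assume $\kappa>0$. It suffices to find, for each $x>0$, a step density $f$ with
\begin{equation}\label{test}
\cH(f)\lesssim1,\qquad\cH(Sf)\gtrsim\frac1{\Phi(x)}\,\Psi\Big(\frac{\kappa x}{\log(e+x)}\Big).
\end{equation}
Let $x_0$ be a large absolute constant. For $x\le x_0$ the last expression is $\lesssim\kappa^2\le\eps^2$, and we take $f=f_0=2\cdot\one_{[0,\infty)}$. Indeed $|Sf_0-1|\le1$, so
\begin{equation}\label{f0}
\cH(Sf_0)\ge\frac14\|Sf_0-1\|_2^2\ge\frac14\Big(\int y\,Sf_0(y)\dif\gamma(y)\Big)^2=\frac{\eps^2}{2\pi}.
\end{equation}

For $x>x_0$ we have $x\le\Phi(x)\le x^2$. Take $f=f_{m,b}$ with $m=x/\Phi(x)$ and $Q(b)=1/\Phi(x)$. Then $f=1-m+x\one_{[b,\infty)}$, so $\cH(f)\lesssim1$. Moreover $b$ is large and $b^2\asymp\log x$.

Let $U=Mf_b$. Integrating $\partial_\sigma P_\sigma f_b=\cL P_\sigma f_b$ over $(0,1)\times(y,\infty)$ gives
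\[
\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,U'(y)=1-\int_y^\infty P_1f_b\dif\gamma,\quad y\le b .
\]
The first absolute moment of $P_1f_b\dif\gamma$ is at most $(b+1)/e+1$. By Markov's inequality, the right-hand side is at least $1/4$ for $y\in[b/2,b]$. Integrating $U'$ over $[y-1/b,y]$, we find an absolute $c>0$ such that
\[
U(y)-1\ge c\,e^{y^2/2}/b,\quad y\in[2b/3,b].
\]
We apply Lemma \ref{order} and substitute $r=c\kappa me^{y^2/2}/b$. This yields
\[
\cH(Sf)\ge\int_{2b/3}^b\Phi\big(\kappa m(U-1)\big)\dif\gamma\gtrsim\frac{\kappa m}{b^2}\int_{r_0}^{r_1}\frac{\Phi(r)}{r^2}\dif r,
\]
where
\[
r_1\asymp\frac{\kappa m}{b^2Q(b)}\asymp\frac{\kappa x}{\log(e+x)},\qquad\log\frac{r_1}{r_0}=\frac{5b^2}{18}\gtrsim\log(e+r_0).
\]
By \eqref{Psi} and the monotonicity of $\Lambda$,
\[
\int_0^{r_0}\frac{\Phi(r)}{r^2}\dif r\lesssim\Lambda(r_0)\log(e+r_0)\lesssim\int_{r_0}^{r_1}\frac{\Phi(r)}{r^2}\dif r .
\]
Hence $\cH(Sf)\gtrsim\kappa mb^{-2}\Psi(r_1)/r_1\asymp Q(b)\Psi(r_1)$. This proves \eqref{test}, and with it \eqref{LA}.

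\medskip
{\em A single solution.} Choose $t_n\to\infty$ with $\omega(t_n)\le8^{-n}\Theta_\phi(\kappa(t_n))$. By \eqref{test} there are step densities $f^{(n)}$ with $\cH(f^{(n)})\lesssim1$ and $\cH(S(t_n)f^{(n)})\gtrsim\Theta_\phi(\kappa(t_n))$. By convexity, $f=\sum_{n\ge1}2^{-n}f^{(n)}$ has finite entropy. Since $1+2^{-n}(f^{(n)}-1)\prec f$, we get from \eqref{equiv} and \eqref{Phi2}
\[
\cH(S(t_n)f)\gtrsim4^{-n}\cH\big(S(t_n)f^{(n)}\big)\gtrsim2^n\omega(t_n).
\]
This completes the proof of Part A.

\subsection{Part B - power type entropy}

{\em Proof of \eqref{LB1}.} We first show that if $0<\sigma\le\sigma_\beta$, $q=q(\sigma)$ and $w=F(\sigma)>0$, then
\begin{equation}\label{single}
\eta_\beta(t)\gtrsim w^q/\log(e/w).
\end{equation}
Put $r=1+(q-1)e^{-2\sigma}$ and, for $\xi>0$,
\[
a=qe^{-\sigma}\xi,\qquad b=r\xi,\qquad \zeta=\sqrt{1-e^{-2\sigma}}\,\xi .
\]
Then $P_\sigma f_b(a)=Q(\zeta)/Q(b)\ge e^{(b^2-\zeta^2)/2}$. From $(q+1-\beta)r=q$ we get
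\[
a^2+(\beta-1)b^2=q(b^2-\zeta^2).
\]
Choose $\xi$ such that $e^{(b^2-\zeta^2)/2}=2/w$. Since $b^2-\zeta^2\ge e^{-2\sigma_\beta}\xi^2$, we have $\xi^2\lesssim\log(e/w)$. On $[a,\infty)$ we have $w(P_\sigma f_b-1)\ge1$. So Lemma \ref{order} gives $\cH_\beta(Sf_b)\ge\phi_\beta(2)Q(a)$, while $\cH_\beta(f_b)\le Q(b)^{1-\beta}$. Therefore
\[
\eta_\beta(t)\gtrsim Q(a)Q(b)^{\beta-1}\gtrsim(1+\xi)^{-2}e^{-q(b^2-\zeta^2)/2},
\]
which is \eqref{single}.

Now let $\rho=\rho_\beta(t)$ and $N=\lceil\log(e/\rho)\rceil$. If $(\sigma_\beta,\infty)$ contributes at least $1/2$ to \eqref{rho}, then $\rho\lesssim\eps^2\le\eta_\beta(t)$. Otherwise divide $[0,\sigma_\beta]$ into $N$ equal intervals. One of them contributes at least $1/(2N)$. On it, $\rho^{-1/q(\cdot)}$ varies by a bounded factor, because $1/q$ is Lipschitz. Its right endpoint $\sigma$ thus satisfies $F(\sigma)\gtrsim\rho^{1/q(\sigma)}/N$. Then \eqref{single} gives $\eta_\beta(t)\gtrsim\rho/N^3$. \hfill$\square$

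\medskip
\noindent{\em Proof of \eqref{LB2}.} Fix $n\ge1$ and let $h(y)=e^{\min\{y,n\}/\beta}\one_{[0,\infty)}(y)$. Put $L=\log(1/\kappa)$ and $b=(2L+2\sqrt L)^{1/2}$. Consider the nondecreasing density $f(x)=B\,h(b(x-b))$, where $B$ is the normalizing constant. In the variable $y=b(x-b)$,
\[
\mathrm d\gamma=c_b\,e^{-y-y^2/(2b^2)}\dif y,\qquad c_b=\frac{e^{-b^2/2}}{b\sqrt{2\pi}} .
\]
Hence $\cH_\beta(f)\le B^\beta c_b(n+1)$. As $\kappa\to0$, the product $Bc_b$ has a positive limit, and so $\kappa B/b^2\to\infty$.

Substitute $\sigma=\tau/b^2$ in the definition of $M$. The formula for $P_\sigma$ and Fatou's lemma give
\[
\liminf_{\kappa\to0}\frac{b^2}B\,Mf\Big(b+\frac yb\Big)\ge\int_0^\infty\mathbb E\,h\big(y-\tau+\sqrt{2\tau}\,Z\big)\dif\tau=\int_\R h(y')\min\{1,e^{y-y'}\}\dif y'=:W(y).
\]
Here we used $\int_0^\infty(4\pi\tau)^{-1/2}e^{-(z+\tau)^2/(4\tau)}\dif\tau=\min\{1,e^{-z}\}$. Since $\phi_\beta(x)\sim x^\beta$ as $x\to\infty$, Lemma \ref{order} and a second application of Fatou's lemma yield
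\[
\liminf_{\kappa\to0}\Big(\frac{b^2}\kappa\Big)^\beta\eta_\beta(t)\ge\frac1{n+1}\int_0^nW(y)^\beta e^{-y}\dif y .
\]
For $0\le y\le n$, direct integration gives
\[
e^{-y/\beta}W(y)\ge\beta\big(1-e^{-y/\beta}\big)+\frac\beta{\beta-1}\big(1-e^{-(n-y)(\beta-1)/\beta}\big).
\]
Letting $n\to\infty$, we see that the lower limit is at least $\big(\beta+\frac{\beta}{\beta-1}\big)^\beta=(2A_\beta)^\beta$. As $b^2\sim2L$, this is \eqref{LB2}. \hfill$\square$

\subsection{Part C - worst potential and data}

We use Borell's theorem \cite{Bo} in the form obtained by Ledoux \cite{Le} with the method of \cite{MN}. Let $\nu$ and $P^V_\sigma$ belong to a potential on $\R^d$ with $\nabla^2V\ge I$. If $A,B$ are Borel sets with $\nu(A)=Q(a)$ and $\nu(B)=Q(b)$, then
\begin{equation}\label{Borell}
\int_AP^V_\sigma\one_B\dif\nu\le\int_a^\infty P_\sigma\one_{[b,\infty)}\dif\gamma .
\end{equation}
(The result for smooth $V$ extends to $V\in C^2$ by mollification, which preserves \eqref{BE}.)

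For a density $f$ on $(\R^d,\nu)$, let $f^*$ be the nondecreasing function on $(\R,\gamma)$ with the same distribution. Apply \eqref{Borell} to the superlevel sets of $f$, and integrate over the level and against $\pi_t$. This gives $(S^Vf)^*\prec Sf^*$, where $S^V$ is the solution operator for $V$. Hence $\cH(S^Vf)\le\cH(Sf^*)$, while $\cH(f)=\cH(f^*)$. So $\eta_\phi(t)$ is the best constant in the harmonic case, even when only nondecreasing densities are allowed.

It remains to prove the upper bound in \eqref{LC}. Let $f$ be a nondecreasing density and $\chi=\chi_\phi(t)$. By \eqref{f0}, $\eps^2\lesssim\chi\le1$. Define $X_j$ by $\Lambda(X_j)=2^j\Lambda(2)$, $j\ge0$. By \eqref{Phi2}, $X_{j+1}\ge2X_j$. Decompose $f=\sum_{j\ge0}g_j$ with
\[
g_0=\min\{f,2\},\qquad g_j=\min\{f,X_j\}-\min\{f,X_{j-1}\}\quad(j\ge1).
\]
Put $m_j=\int g_j\dif\gamma$ and $y_j=|Sg_j-m_j|$. Then $y_j\le X_j$, $\|y_j\|_1\le2m_j$ and $|Sf-1|\le\sum_jy_j$. From $\sum_{j\ge1}\Lambda(X_j)g_j\le2\Phi(f)\one_{\{f>2\}}\le8\Phi(f-1)$ we get
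\begin{equation}\label{masses}
\sum_{j\ge1}\Lambda(X_j)m_j\lesssim\cH(f).
\end{equation}

For the first piece, the $L^2$ decay of $P_\sigma$ gives $\int\Phi(y_0)\dif\gamma\le\eps^2\|g_0-1\|_2^2\lesssim\chi\cH(f)$. For $j\ge1$ with $m_j>0$, choose $b$ such that $X_jQ(b)=m_j$. Then $g_j\prec X_j\one_{[b,\infty)}=m_jf_b$, and hence
\begin{equation}\label{pieces}
\int\Phi(y_j)\dif\gamma\le\cH(Sf_{m_j,b})\le\chi\,\cH(f_{m_j,b})\lesssim\chi\big(m_j^2+Q(b)\Phi(X_j)\big)\lesssim\chi\,\Lambda(X_j)m_j .
\end{equation}

To add up the pieces, let $Y=\sum_{j\ge1}y_j$ and $J=\lceil\log_2(1/\chi)\rceil$. At a given point, let $i\ge0$ be the least index with $Y\le X_i$. The terms with $j\le i-3$, if there are any, add up to at most $2X_{i-3}\le X_{i-1}/2\le Y/2$. So either the terms with $j>i+J$, or the at most $J+3$ terms with $i-2\le j\le i+J$, add up to at least $Y/4$. Using $\Phi(Y)\le Y\Lambda(X_i)$ in the first case and \eqref{Phi2} in the second, we obtain
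\[
\Phi(Y)\le4\cdot2^{-J}\sum_{j\ge1}\Lambda(X_j)y_j+16(J+3)\sum_{j\ge1}\Phi(y_j).
\]
We integrate and use \eqref{masses} and \eqref{pieces}. Together with the bound for $y_0$, this gives $\cH(Sf)\lesssim(J+3)\chi\cH(f)$. The proof of Theorem \ref{opt} is complete.

\section{Time-discrete Fokker-Planck equation}

Finally, consider the backward difference scheme with step $\tau>0$,
\begin{equation}\label{disc}
\frac{u_n-u_{n-1}}\tau=\nabla\cdot(\nabla u_n+u_n\nabla V),\quad n\ge1,
\end{equation}
that is, $u_n/u_\infty=(I-\tau\cL)^{-n}(u_0/u_\infty)$. For $\phi=\phi_\beta$, \cite[Theorem 6.1]{KZ} gives the entropy rate $(1+2\tau\lambda/\beta)^{-\beta n}$, which improves strictly as $\beta$ increases. In fact the rate for $\beta=2$ holds for all $\beta>1$.

\begin{theorem}
Let $V\in C^2(\R^d)$ satisfy \eqref{BE}, and let $(u_n)$ solve \eqref{disc} with a probability density $u_0$ of finite entropy. For every admissible $\phi$,
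\[
\|u_n-u_\infty\|_{L^1(\R^d)}\le C_\phi\,(1+\tau\lambda)^{-n}\sqrt{H(u_0)} .
\]
For $\phi=\phi_\beta$ with $1<\beta<2$,
\[
H(u_n)\le C(\beta,\tau\lambda)\,(1+\tau\lambda)^{-2n}H(u_0).
\]
Both rates are optimal in the harmonic case.
\end{theorem}
{\em Proof.} We have $(I-\tau\cL)^{-n}=\int P_\sigma\,\pi^{(n)}(\mathrm d\sigma)$, where $\pi^{(n)}$ has the density $\sigma^{n-1}e^{-\sigma/\tau}/(\tau^n(n-1)!)$. The proofs of \eqref{A2}, \eqref{B1} and \eqref{crude} apply to any probability measure on $[0,\infty)$ in place of $\pi_t$. So does the small perturbation argument of Section \ref{SecLA}. For $\pi^{(n)}$,
\[
\eps=\int e^{-\lambda\sigma}\pi^{(n)}(\mathrm d\sigma)=(1+\tau\lambda)^{-n},\qquad F(\sigma_\beta)\le\frac{(\sigma_\beta/\tau)^n}{n!}.
\]
The last quantity decays faster than any exponential, and all assertions follow. \hfill$\square$

{\footnotesize
\begin{thebibliography}{99}
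\bibitem{AMTU} A. Arnold, P. Markowich, G. Toscani, A. Unterreiter: On convex Sobolev inequalities and the rate of convergence to equilibrium for Fokker-Planck type equations. Comm. Partial Differential Equations 26 (2001), 43--100.
\bibitem{ALP} G. Ascione, N. Leonenko, E. Pirozzi: Non-local Pearson diffusions. arXiv:2009.12086.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux: Analysis and Geometry of Markov Diffusion Operators. Springer, 2014.
\bibitem{BM} D. Bakry, P.-A. Meyer: Sur les in\'egalit\'es de Sobolev logarithmiques I, II. S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920, Springer, 1982.
\bibitem{Be} W. Beckner: A generalized Poincar\'e inequality for Gaussian measures. Proc. Amer. Math. Soc. 105 (1989), 397--400.
\bibitem{Bo} C. Borell: Geometric bounds on the Ornstein-Uhlenbeck velocity process. Z. Wahrsch. Verw. Gebiete 70 (1985), 1--13.
\bibitem{CMP} A. Cianchi, V. Musil, L. Pick: Optimal Sobolev embeddings for the Ornstein-Uhlenbeck operator. arXiv:2209.14193.
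\bibitem{DSS} C.-S. Deng, R. L. Schilling, Y.-H. Song: Subgeometric rates of convergence for Markov processes under subordination. arXiv:1511.01264.
\bibitem{Fe} W. Feller: An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{Ig} L. I. Ignat: Energy methods and optimal decay for time-fractional equations. arXiv:2611.07185.
\bibitem{Ka} M. Kametaka: Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods. arXiv:2611.09858.
\bibitem{KZ} J. Kemppainen, R. Zacher: Long-time behaviour of non-local in time Fokker-Planck equations via the entropy method. arXiv:1708.04572.
\bibitem{Le} M. Ledoux: Remarks on Gaussian noise stability, Brascamp-Lieb and Slepian inequalities. Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 309--333.
\bibitem{LMS} N. Leonenko, M. M. Meerschaert, A. Sikorskii: Fractional Pearson diffusions. J. Math. Anal. Appl. 403 (2013), 532--546.
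\bibitem{MN} E. Mossel, J. Neeman: Robust optimality of Gaussian noise stability. J. Eur. Math. Soc. 17 (2015), 433--482.
\bibitem{Pr} J. Pr\"uss: Evolutionary Integral Equations and Applications. Birkh\"auser, 1993.
\bibitem{To} B. Toaldo: Convolution-type derivatives, hitting-times of subordinators and time-changed $C_0$-semigroups. Potential Anal. 42 (2015), 115--140.
\bibitem{VZ} V. Vergara, R. Zacher: Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. SIAM J. Math. Anal. 47 (2015), 210--239.
\bibitem{Ya} S. Yano: Notes on Fourier analysis (XXIX): An extrapolation theorem. J. Math. Soc. Japan 3 (1951), 296--305.
\end{thebibliography}}

\end{document}
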